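\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{approximation_theorem}{Approximation Theorem~\ref{theorem:approximation}}
\newtheorem*{zipper_theorem}{Symplectic Zipper Theorem~\ref{theorem:zippers}}
\newtheorem*{galois_theorem}{Galois Conjugate Theorem~\ref{theorem:galois}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\RP{\mathbb{RP}}
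\newcommand\MM{\mathcal M}
\newcommand\OO{\mathcal O}
\newcommand\PP{\mathcal P}
\newcommand\WW{\mathcal W}
\newcommand\Sp{\textnormal{Sp}}
\newcommand\SL{\textnormal{SL}}
\newcommand\SU{\textnormal{SU}}
\newcommand\tSp{\widetilde{\textnormal{Sp}}}
\newcommand\tSL{\widetilde{\textnormal{SL}}}
\newcommand\rot{\textnormal{rot}}
\newcommand\lk{\textnormal{lk}}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}

\begin{document}

\title{Symplectic Zippers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniform quasimorphism on the fundamental group of a closed hyperbolic 3-manifold determines a zipper, and with it a universal circle and a pseudo-Anosov flow without perfect fits. We show that every minimal zipper comes in this way from the rotation number of a representation into $\Sp(2N,\Z)$. In fact, on any cubulated hyperbolic group, every homogeneous quasimorphism can be approximated, with error an arbitrarily small multiple of word length, by rescaled rotation numbers of integral symplectic representations. On the other hand, the most natural representations need not work: we disprove the conjecture of Calegari and Loukidou that real Galois conjugates of the hyperbolic structure with vanishing Euler class give uniform quasimorphisms.
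\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A closed hyperbolic 3-manifold $M$ fibers over the circle exactly when $G=\pi_1(M)$ maps onto $\Z$ with finitely generated kernel. Calegari and Loukidou \cite{Zippers} replaced this homomorphism by a \emph{uniform} quasimorphism, an unbounded one whose coarse level sets are coarsely connected. They showed that it produces a \emph{zipper}: two disjoint, nonempty, path-connected, $G$-invariant subsets of the sphere at infinity. In \cite{Wheels} they went on to identify minimal zippers with pseudo-Anosov flows without perfect fits, and with components of the space of uniform quasimorphisms.

Something is lost in this generalization. A homomorphism is a finite algebraic object, given by one integer for each generator. Quasimorphisms form an infinite dimensional space \cite{Epstein_Fujiwara}, and the usual ways of making them, by counting or by integrating forms, are soft.

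There is one classical source of quasimorphisms that is as finite as a homomorphism. The universal cover of $\Sp(2N,\R)$ carries a canonical quasimorphism, the \emph{rotation number}, and it can be pulled back along any representation. This source is singled out in \cite{Zippers}, where it is conjectured that certain Galois conjugates of the hyperbolic structure give uniform quasimorphisms. It is natural to wonder how much of the theory linear representations can see. Our answer has two parts:
\begin{enumerate}
\item integral symplectic representations see every zipper, because up to an arbitrarily small error they see every quasimorphism; and
\item the conjecture about Galois conjugates is false.
\end{enumerate}

\subsection{Rotation numbers and counting}

Rotation numbers are usually regarded as rigid and special. For instance, the bounded cohomology class of the rotation number determines a Zariski dense representation into many Hermitian groups \cite{Burger_Iozzi_Wienhard}. The counting quasimorphisms of Brooks \cite{Brooks} are at the other extreme, and Grigorchuk \cite{Grigorchuk} showed that on a free group every homogeneous quasimorphism is an infinite linear combination of them.

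We show that if the dimension is allowed to grow, there is almost no difference between the two. In a hyperbolic cube complex any quasimorphism is, to first order, a weighted count of pairs of hyperplanes. In a suitable finite cover a given pair becomes a turn in a graph, and the map to the graph folds so rarely that the count survives. Finally, counting a turn is the same as subtracting the rotation numbers of two Schottky representations.

Counting configurations of hyperplanes to make quasimorphisms is a known idea; see e.g.\/ \cite{Fernos_Forester_Tao}. So is computing the rotation number of a Fuchsian representation from the turns of a loop; see \cite{Calegari_scl}, \S~4.2. Approximations of length functions by cubulations are studied in \cite{Brody_Reyes}. The finite covers we need come from the separability theorems of Agol \cite{Agol}, Haglund--Wise \cite{Haglund_Wise} and Minasyan \cite{Minasyan}.

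\subsection{The $L$-space conjecture}

One motivation in \cite{Zippers} for looking at symplectic representations was the hope of a connection to Heegaard Floer homology. Our results limit what such a connection can be. Hyperbolic $L$-spaces whose groups are not left orderable can have symplectic representations with uniform rotation number (Example~\ref{example:L_space}).

We stress that we prove no case of the $L$-space conjecture. Our representations have large and uncontrolled dimension, and in general they yield neither left orders nor foliations.

\subsection{Statement of Results}

Write $\tSp(2N,\Z)$ for the preimage of $\Sp(2N,\Z)$ in the universal cover of $\Sp(2N,\R)$, write $\rot$ for the rotation number, and write $|g|$ for word length.

In \S~\ref{section:maslov} we collect the formal properties of rotation numbers, and show that they can count turns in a graph.

In \S~\ref{section:approximation} we turn to cube complexes, and prove

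\begin{approximation_theorem}
Let $G$ be a hyperbolic group acting properly and cocompactly on a CAT(0) cube complex, and let $\psi$ be a homogeneous quasimorphism on $G$. For every $\epsilon>0$ there is a homomorphism $\rho:G\to\tSp(2N,\Z)$ for some $N$, and a rational $q>0$, with
$$|\psi(g)-q\,\rot(\rho(g))|\le\epsilon|g|\quad\text{for all }g\in G.$$
\end{approximation_theorem}

In \S~\ref{section:zippers} we apply this to 3-manifolds, and prove

\begin{zipper_theorem}
Let $M$ be a closed oriented hyperbolic 3-manifold, and let $G=\pi_1(M)$.
\begin{enumerate}
\item Every component of the space of uniform quasimorphisms on $G$ contains $\rot\circ\rho$ for some $\rho:G\to\tSp(2N,\Z)$. Thus every minimal zipper for $M$ comes from such a representation.
\item A pseudo-Anosov flow on $M$ has no perfect fits if and only if there is some $\rho:G\to\tSp(2N,\Z)$ whose rotation number is positive on every closed orbit.
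\end{enumerate}
\end{zipper_theorem}

The second statement is a nonabelian version of Fried's criterion \cite{Fried}, by which a pseudo-Anosov flow is a suspension if and only if some homomorphism to $\Z$ is positive on every closed orbit.

In \S~\ref{section:galois} we disprove Conjecture~4.13 of \cite{Zippers}:

\begin{galois_theorem}
Let $n=3^k$ with $k\ge2$, and let $M_n$ be the $n$-fold cyclic branched cover of the knot $5_2$. Then $M_n$ is a hyperbolic rational homology sphere, and its discrete faithful representation has a Galois conjugate into $\SL(2,\R)$ with Euler class zero whose rotation number is not uniform.
\end{galois_theorem}

\section{Maslov quasimorphisms}\label{section:maslov}

In this section we define a rational vector space of quasimorphisms coming from representations. The main result (Proposition~\ref{proposition:turns}) is that it contains the quasimorphisms that count turns in a graph.

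\subsection{The Lipschitz norm}

A function $\phi:G\to\R$ is a \emph{quasimorphism} if $|\phi(gh)-\phi(g)-\phi(h)|$ is bounded, and it is \emph{homogeneous} if $\phi(g^n)=n\phi(g)$ for all $g$ and $n$. Every quasimorphism is a bounded distance from a unique homogeneous one, its \emph{homogenization}. Homogeneous quasimorphisms are class functions, and are additive on commuting elements; see \cite{Calegari_scl}. We write $Q(G)$ for the space of them.

For $G$ finitely generated, define the \emph{Lipschitz norm} on $Q(G)$ by
$$\|\phi\|=\sup_{g\ne1}|\phi(g)|/|g|.$$
This is finite, and different generating sets give equivalent norms. If $\phi\in Q(G)$ satisfies $|\phi(g)|\le\epsilon|g|+C$ for all $g$, then applying this to powers gives $\|\phi\|\le\epsilon$.

\subsection{Definition}

The fundamental group of $\Sp(2N,\R)$ is that of its subgroup $\textnormal{U}(N)$, and is identified with $\Z$ by the complex determinant. There is a unique homogeneous quasimorphism $\rot$ on the universal cover $\tSp(2N,\R)$ taking the value $1$ on the generator of this central subgroup \cite{Barge_Ghys}.

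By uniqueness, $\rot$ is additive under the block sum
$$\tSp(2N,\R)\times\tSp(2N',\R)\to\tSp(2N+2N',\R).$$
For the same reason it changes sign under the automorphism induced by conjugation by $\textnormal{diag}(I,-I)$. When $N=1$ it is half the translation number for the action on the universal cover $\R$ of $\RP^1=\R/\Z$.

\begin{definition}[Maslov quasimorphism]
A \emph{Maslov quasimorphism} on $G$ is one of the form $q\,\rot\circ\rho$, where $q>0$ is rational and $\rho:G\to\tSp(2N,\Z)$ is a homomorphism for some $N$. We denote the set of them by $\MM(G)$.
\end{definition}

\begin{lemma}[Basic properties]\label{lemma:basic}
The sets $\MM(G)$ have the following properties.
\begin{enumerate}
\item $\MM(G)$ is a rational subspace of $Q(G)$.
\item Maslov quasimorphisms pull back to Maslov quasimorphisms under homomorphisms.
\item If $H$ has finite index in $G$ and $\phi\in\MM(H)$, there is an element of $\MM(G)$, the \emph{transfer} of $\phi$, whose value on each $g$ in the normal core of $H$ is $\sum_{Hu\in H\backslash G}\phi(ugu^{-1})$.
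\end{enumerate}
\end{lemma}

\begin{proof}
For (1), clear denominators and take block sums; to change sign, conjugate by $\textnormal{diag}(I,-I)$. Property (2) is immediate.

For (3), write $\phi=q\,\rot\circ\rho$. Replacing $\rho$ by $\rho\oplus\rho$, we may assume that $N$ is even. Let $m$ be the index of $H$. The matrices that permute the $m$ summands of $(\C^N)^m$ lie in $\SU(Nm)$, which is simply connected. So the symmetric group $S_m$ lifts to $\tSp(2Nm,\Z)$. Conjugation by this lift permutes the factors of the block sum $\tSp(2N,\R)^m\to\tSp(2Nm,\R)$, since it does so downstairs and the domain is connected. We obtain a homomorphism
$$G\to H^m\rtimes S_m\to\tSp(2N,\Z)^m\rtimes S_m\to\tSp(2Nm,\Z),$$
where the first map is given by a choice of coset representatives. An element $g$ of the normal core goes to the block sum of the $\rho(ugu^{-1})$, and the formula follows from additivity.
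\end{proof}

\subsection{Counting turns}

Let $\Gamma$ be a connected graph, and write $\bar e$ for the reverse of an oriented edge $e$. A \emph{turn} is an ordered pair $(e,f)$ of oriented edges with the same initial vertex. An edge path $e_1\cdots e_n$ \emph{makes} the turns $(\bar e_i,e_{i+1})$, and it is \emph{reduced} if none of them has the form $(e,e)$.

A \emph{turn weight} is a function $c$ from turns to $\{-1,0,1\}$ with $c(f,e)=-c(e,f)$, which vanishes on turns of the form $(e,\bar e)$. For an edge path $\alpha$, let $\beta_c(\alpha)$ be the sum of $c$ over the turns made by the reduced path homotopic to $\alpha$ rel.\/ endpoints.

Reversing a path changes the sign of $\beta_c$. Two composable reduced paths can be written as $uv$ and $\bar vw$ with $uw$ reduced, and the turns inside $v$ cancel. Hence
\begin{equation}\label{equation:defect}
|\beta_c(\alpha\alpha')-\beta_c(\alpha)-\beta_c(\alpha')|\le3.
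\end{equation}
In particular $\beta_c$ is a quasimorphism on $\pi_1(\Gamma)$. Its homogenization sums $c$ over the turns of a cyclically reduced loop, read cyclically.

\begin{proposition}[Turns are Maslov]\label{proposition:turns}
If $\Gamma$ is finite and $c$ is a turn weight, the homogenization of $\beta_c$ lies in $\MM(\pi_1(\Gamma))$.
\end{proposition}

\begin{proof}
Choose a total order on the oriented edges, and disjoint nondegenerate closed intervals $I_e\subset(0,1)$ arranged in this order. We regard them both in $\R$ and in $\RP^1=\R/\Z$.

For each $e$ choose a hyperbolic element $A_e\in\SL(2,\Z)$ of positive trace, with attracting fixed point in the interior of $I_e$ and repelling fixed point in the interior of $I_{\bar e}$. Do this so that $A_{\bar e}=A_e^{-1}$. After passing to powers, $A_e(I_f)\subset I_e$ in $\RP^1$ whenever $f\ne\bar e$. Let $\tilde A_e\in\tSL(2,\Z)$ be the lift with fixed points on $\R$. Multiplying these along loops defines a homomorphism $\pi_1(\Gamma)\to\tSL(2,\Z)$.

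Write $[f>e]$ for $1$ if $f>e$ and $0$ otherwise. Let $r\in I_{\bar e}$ be the repelling fixed point of $\tilde A_e$. This element preserves each component of $\R-(r+\Z)$, and for $f\ne\bar e$ the interval $I_f$ lies in the component $(r-1,r)+[f>\bar e]$. Therefore
$$\tilde A_e(I_f)\subset I_e+[f>\bar e]-[e>\bar e].$$
So if $e_1\cdots e_n$ is a cyclically reduced loop, then $\tilde A_{e_1}\cdots\tilde A_{e_n}$ takes $I_{e_1}$ into $I_{e_1}+\tau$, where
$$\tau=\sum_{i\in\Z/n}\bigl([e_{i+1}>\bar e_i]-[e_i>\bar e_i]\bigr).$$
Its translation number is therefore $\tau$, and $\tau$ is a Maslov quasimorphism.

Now fix a turn $(e,f)$ with $f\ne e,\bar e$. Choose an order in which $f$ comes immediately after $e$, and a second order obtained by exchanging the two. The terms $[e_i>\bar e_i]$ are the same for both orders. So the difference of the two translation numbers is the number of times the loop makes the turn $(e,f)$, minus the number of times it makes $(f,e)$. The homogenization of $\beta_c$ is a finite sum of such differences.
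\end{proof}

\section{Approximation}\label{section:approximation}

The main theorem of this section (Theorem~\ref{theorem:approximation}) is that Maslov quasimorphisms are dense on a cubulated hyperbolic group. We first approximate an arbitrary quasimorphism by counts of pairs of hyperplanes, and then approximate each count by turns in a graph.

\subsection{Quasicocycles}

Throughout this section $G$ is a hyperbolic group acting properly and cocompactly on a CAT(0) cube complex $Y$, with base vertex $o$. Distances and geodesics refer to the 1-skeleton. We use the following standard facts; see e.g.\/ \cite{Haglund_Wise}.

A geodesic crosses each hyperplane that separates its endpoints exactly once, and crosses no other. The \emph{carrier} of a hyperplane, which is the union of the cubes meeting it, is convex, and the stabilizer of the hyperplane acts cocompactly on it. We write $d(h,k)$ for the distance between the carriers of hyperplanes $h$ and $k$. For each $R$ there are finitely many $G$-orbits of pairs with $d(h,k)\le R$.

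Let $H$ have finite index in $G$. An \emph{$H$-quasicocycle} is an $H$-invariant function $F$ on ordered pairs of vertices for which
$$|F(x,y)+F(y,z)-F(x,z)|$$
is bounded. Then $g\mapsto F(o,go)$ is a quasimorphism on $H$, and its homogenization $\hat F$ does not depend on $o$. We say that $F$ is \emph{Maslov} if $\hat F\in\MM(H)$. If $H\subset H'\subset G$ and $F$ is a Maslov $H$-quasicocycle, then
\begin{equation}\label{equation:transfer}
(x,y)\mapsto\sum_{Hu\in H\backslash H'}F(ux,uy)
\end{equation}
is a Maslov $H'$-quasicocycle. Indeed its homogenization agrees with the transfer of $\hat F$ on the normal core of $H$, and hence everywhere.

Every $\psi\in Q(G)$ is $\hat F$ for an antisymmetric $G$-quasicocycle $F$. To see this, choose $r$ so that each set $S_x=\{g: d(go,x)\le r\}$ is nonempty, and let $F(x,y)$ be the average of $\psi(g^{-1}g')$ over $g\in S_x$ and $g'\in S_y$.

\begin{definition}[Pair count]
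Let $\omega$ be an $H$-orbit of ordered pairs of hyperplanes with disjoint carriers. Let $N_\omega(x,y)$ be the number of $(h,k)\in\omega$ such that a geodesic from $x$ to $y$ crosses $h$ and later crosses $k$. This does not depend on the geodesic. The \emph{pair count} of $\omega$ is
$$\chi_\omega(x,y)=N_\omega(x,y)-N_\omega(y,x).$$
\end{definition}

\subsection{Arrivals and departures}

A geodesic may run alongside a hyperplane for a long time. So rather than the moment of crossing, we record when it arrives and when it departs.

Choose an integer $\delta\ge1$ so that each vertex on a side of a geodesic quadrilateral in $Y$ is within $\delta$ of a vertex on another side. Note that a geodesic whose endpoints are within $\delta$ of a convex subcomplex stays within $2\delta$ of it.

Let $\gamma(0),\dots,\gamma(\ell)$ be a geodesic. For a hyperplane $h$ that it crosses, let $b(h)$ be the first time and $a(h)$ the last time at which $\gamma$ is within $\delta$ of the carrier of $h$. The crossing takes place between these times, and $\gamma$ is within $2\delta$ of the carrier throughout. A \emph{closest pair} for $(h,k)$ is a pair of vertices $p,q$ in the respective carriers with $d(p,q)=d(h,k)$.

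\begin{lemma}[Arrivals and departures]\label{lemma:arrivals}
There is a constant $C$, independent of $\gamma$, with the following properties.
\begin{enumerate}
\item For $0\le t\le\ell$, the number of $h$ with $a(h)\le t$ and the number of $h$ with $b(h)\le t$ each differ from $t$ by at most $C$.
\item Suppose $\gamma$ crosses $h$ before $k$. If $b(k)-a(h)\le1$ then $d(h,k)\le4\delta+1$. Otherwise every closest pair $p,q$ satisfies
$$d(p,\gamma(a(h)))\le3\delta+2,\qquad d(q,\gamma(b(k)))\le3\delta+2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Exactly $t$ hyperplanes are crossed by time $t$. Each set in (1) differs from this one only by hyperplanes with $b(h)\le t\le a(h)$. Their carriers come within $2\delta$ of $\gamma(t)$, so there are boundedly many. This proves (1).

In (2) we have $b(h)\le a(k)$, since $h$ is crossed first. If also $b(k)\le a(h)+1$, the intervals $[b(h),a(h)]$ and $[b(k),a(k)]$ are at most $1$ apart, and so $d(h,k)\le4\delta+1$.

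Otherwise, let $x$ and $y$ be vertices of $\gamma$ on the edges crossing $h$ and $k$. Consider a geodesic quadrilateral with corners $x,p,q,y$ and with one side on $\gamma$. The sides $[x,p]$ and $[q,y]$ lie in the two carriers. The vertex $\gamma(a(h)+1)$ lies between $x$ and $y$, and is more than $\delta$ from both carriers. So it is within $\delta$ of some $z\in[p,q]$. Since $p,q$ is a closest pair, $d(z,p)$ is the distance from $z$ to the carrier of $h$, which is at most $2\delta+1$. This gives the first inequality, and the second is symmetric.
\end{proof}

\begin{proposition}[Pair counts span]\label{proposition:span}
Let $F$ be an antisymmetric $G$-quasicocycle, and let $\epsilon>0$. There is a finite real linear combination $F'$ of pair counts of $G$-orbits, and a constant $C'$, such that
$$|F(x,y)-F'(x,y)|\le\epsilon\,d(x,y)+C'\quad\text{for all }x,y.$$
\end{proposition}

\begin{proof}
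Implied constants in this proof depend only on $Y$ and $F$. Let $n$ be large, and let $\PP$ be the set of ordered pairs of hyperplanes with $n\le d(h,k)<2n$. For $(h,k)\in\PP$, let $w(h,k)$ be the mean of the supremum and the infimum of $F(p,q)$ over closest pairs. Then $w$ is $G$-invariant and antisymmetric.

Let $F_n(x,y)$ be the sum of $w(h,k)$ over the pairs in $\PP$ that a geodesic from $x$ to $y$ crosses in the order $h,k$. By antisymmetry,
$$F_n=\tfrac12\sum_\omega w(\omega)\chi_\omega,$$
summed over the finitely many $G$-orbits $\omega\subset\PP$.

Let $\gamma$ be a geodesic of length $\ell$ from $x$ to $y$, and put $u(t)=F(x,\gamma(t))$. The increments of $u$ are bounded. By Lemma~\ref{lemma:arrivals}~(2), each pair that contributes to $F_n(x,y)$ satisfies
$$b(k)-a(h)=d(h,k)+O(1),\qquad w(h,k)=u(b(k))-u(a(h))+O(1).$$
Conversely, if $b(k)-a(h)\ge2$ then $h$ is crossed before $k$, and the first of these estimates holds. Thus the contributing pairs are those with $n\le b(k)-a(h)<2n$, up to moving the two ends of this range by $O(1)$.

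List the hyperplanes crossed by $\gamma$ as $h_1,\dots,h_\ell$ in order of departure, and again as $k_1,\dots,k_\ell$ in order of arrival. By Lemma~\ref{lemma:arrivals}~(1),
$$a(h_i)=i+O(1),\qquad b(k_j)=j+O(1).$$
So there are $O(n\ell)$ contributing pairs. Moreover, let $m(t)$ be the number of them with $a(h)\le t<b(k)$. Up to an error $O(n)$, this is the number of $(i,j)$ with
$$1\le i\le t<j\le\ell\quad\text{and}\quad n\le j-i<2n.$$
Hence $m(t)=O(n^2)$ for all $t$, and if $2n\le t\le\ell-2n$ then
$$m(t)=n+(n+1)+\dots+(2n-1)+O(n)=\tfrac32n^2+O(n).$$
Therefore
\begin{align*}
F_n(x,y)&=\sum_{t=0}^{\ell-1}m(t)\bigl(u(t+1)-u(t)\bigr)+O(n\ell)\\
&=\tfrac32n^2F(x,y)+O(n\ell+n^3).
\end{align*}
The function $F'=2F_n/3n^2$ differs from $F$ by $O(\ell/n+n)$. Now take $n$ large enough.
\end{proof}

\subsection{Separation}

Every quasiconvex subgroup of a cubulated hyperbolic group is closed in the profinite topology, by Agol \cite{Agol} together with Haglund--Wise \cite{Haglund_Wise}. Minasyan \cite{Minasyan} proved that in a hyperbolic group with this property, every product of finitely many quasiconvex subgroups is closed too.

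We use this in the following form. For half-spaces $\fa$ and $\fb$, write $d(\fa,\fb)$ for the distance between the hyperplanes that bound them.

\begin{lemma}[Nearby pairs stay distinct]\label{lemma:separation}
Let $H$ have finite index in $G$, and let $R\ge0$. There is a finite index normal subgroup $H'$ of $H$ with the following property. Suppose that
$$d(\fa,\fb)\le R,\quad d(\fa',\fb')\le R,\quad\fa'\in H'\fa,\quad\fb'\in H'\fb.$$
Then some element of $H$ takes $(\fa,\fb)$ to $(\fa',\fb')$.

In particular, if $g\in H'$ and $d(\fa,g\fa)\le R$, then $g\fa=\fa$.
\end{lemma}

\begin{proof}
There are finitely many $H$-orbits of pairs $(\fa,\fb)$ with $d(\fa,\fb)\le R$. Since $H'$ is to be normal, it is enough to treat one pair from each orbit, and intersect the resulting subgroups.

Fix such a pair, and let $A$ and $B$ be the stabilizers of $\fa$ and $\fb$ in $H$. These are quasiconvex. The set of $g\in H$ with $d(\fa,g\fb)\le R$ is a finite union of double cosets $AgB$, and each of them is closed in the profinite topology. Choose $H'$ disjoint from all of them except $AB$.

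After translating $(\fa',\fb')$ by an element of $H'$, we may assume that it is $(\fa,g\fb)$ with $g\in H'$. Then $g\in AB$, so an element of $A$ takes $(\fa,\fb)$ to $(\fa,g\fb)$.

For the last claim, compare $(\fa,\fa)$ with $(\fa,g\fa)$.
\end{proof}

\subsection{Rare folds}

We now come to the key step. A family of disjoint hyperplanes in a finite cover gives a map to a graph. Geodesics do not go to reduced paths, and a single fold can start an arbitrarily long cancellation. But by \eqref{equation:defect} each fold changes a count of turns by at most $3$, however long the cancellation is. So we only need to make folds rare.

\begin{proposition}[Pair counts are nearly Maslov]\label{proposition:nearly}
Let $\omega$ be a $G$-orbit of ordered pairs of hyperplanes with disjoint carriers, and let $\epsilon>0$. There is a Maslov $G$-quasicocycle $F$ such that
$$|F(x,y)-\chi_\omega(x,y)|\le\epsilon\,d(x,y)\quad\text{for all }x,y.$$
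\end{proposition}

\begin{proof}
Fix $(h,k)\in\omega$. Let $\fh$ be the half-space bounded by $h$ that does not contain $k$, and let $\fk$ be the half-space bounded by $k$ that does not contain $h$. We apply Lemma~\ref{lemma:separation} twice.

\smallskip
\emph{First cover: the pair becomes a turn.}
Apply the lemma to $G$ with $R=d(h,k)$, obtaining a subgroup $G_1$. Let $\WW=G_1h\cup G_1k$.

By the last claim of the lemma, distinct $G_1$-translates of any hyperplane are more than $d(h,k)$ apart, and no element of $G_1$ exchanges the sides of a hyperplane. In particular $k\notin G_1h$. Also no member of $\WW$ separates $h$ from $k$, since it would be within $d(h,k)$ of both. A member of $G_1h$ cannot cross a member of $G_1k$, since by the lemma they would then form a $G$-translate of $(h,k)$. So the members of $\WW$ are pairwise disjoint.

Let $T$ be the tree dual to $\WW$, and let $\pi$ be the projection from vertices of $Y$ to vertices of $T$. The group $G_1$ acts on $T$ without inversions, and with two orbits of edges. A geodesic from $x$ to $y$ crosses the members of $\WW$ in the order given by the reduced path $[\pi x,\pi y]$.

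Identify an oriented edge of $T$ with the half-space it points into. Then $(\fh,\fk)$ is a turn. Let $\Omega$ be its $G_1$-orbit, and let $\omega_1$ be the $G_1$-orbit of $(h,k)$. Then $\chi_{\omega_1}(x,y)$ is the number of turns made by $[\pi x,\pi y]$ that lie in $\Omega$, minus the number whose reverse lies in $\Omega$.

\smallskip
\emph{Second cover: folds become rare.}
Choose $L\ge d(h,k)$, and apply the lemma to $G_1$ with $R=L$, obtaining a normal subgroup $G_2$ of $G_1$. Let $\Gamma=T/G_2$, a finite graph, and let $p:T\to\Gamma$ be the quotient map.

Define $c$ to be $1$ on the turns in $p(\Omega)$, to be $-1$ on their reverses, and to be $0$ otherwise. A turn in $p(\Omega)$ consists of an edge from $G_1h$ followed by an edge from $G_1k$, so $c$ is a well-defined turn weight. It is invariant under the action of $G_1$ on $\Gamma$. Put
$$F_1(x,y)=\beta_c\bigl(p[\pi x,\pi y]\bigr).$$
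Since $T$ is a tree, \eqref{equation:defect} shows that $F_1$ is a $G_1$-quasicocycle.

The map $g\mapsto p[\pi o,g\pi o]$ is a homomorphism from $G_2$ to $\pi_1(\Gamma)$. So by Proposition~\ref{proposition:turns}, $F_1$ is Maslov as a $G_2$-quasicocycle. Summing over $G_2\backslash G_1$ as in \eqref{equation:transfer} just multiplies it by the index. Hence $F_1$ is Maslov as a $G_1$-quasicocycle.

Call a turn $(\fa,\fb)$ of $T$ with $\fa\ne\fb$ \emph{short} if $d(\fa,\fb)\le L$, and \emph{long} otherwise. The turns in $\Omega$ are short. By the choice of $G_2$, a short turn has the following two properties:
\begin{enumerate}
\item $p(\fa)\ne p(\fb)$; and
\item its image lies in $p(\Omega)$ only if it lies in $\Omega$.
\end{enumerate}
So a reduced path in $T$ that makes only short turns maps to a reduced path in $\Gamma$, and $\beta_c$ of the image is exactly its signed number of turns in $\Omega$.

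A geodesic in $Y$ has more than $L$ edges between the two crossings of a long turn. Thus $[\pi x,\pi y]$ makes at most $d(x,y)/L$ long turns. Cut it at each of these, and apply \eqref{equation:defect} once for each cut. We get
\begin{equation}\label{equation:rare}
|F_1(x,y)-\chi_{\omega_1}(x,y)|\le3\,d(x,y)/L.
\end{equation}

\smallskip
\emph{Back to $G$.}
Each pair in $\omega$ is carried into $\omega_1$ by the same positive number $m$ of cosets $G_1u$. Therefore
$$\sum_{G_1u\in G_1\backslash G}\chi_{\omega_1}(ux,uy)=m\,\chi_\omega(x,y).$$
Define $F(x,y)=m^{-1}\sum_uF_1(ux,uy)$. This is a Maslov $G$-quasicocycle, and by \eqref{equation:rare} it differs from $\chi_\omega$ by at most $3[G:G_1]\,d(x,y)/L$. Since $G_1$ was chosen before $L$, we may take $L$ so large that $3[G:G_1]/L\le\epsilon$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}[Approximation]\label{theorem:approximation}
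Let $G$ be a hyperbolic group acting properly and cocompactly on a CAT(0) cube complex, and let $\psi$ be a homogeneous quasimorphism on $G$. For every $\epsilon>0$ there is a homomorphism $\rho:G\to\tSp(2N,\Z)$ for some $N$, and a rational $q>0$, with
$$|\psi(g)-q\,\rot(\rho(g))|\le\epsilon|g|\quad\text{for all }g\in G.$$
\end{theorem}

\begin{proof}
We must show that $\MM(G)$ is dense in $Q(G)$ for the Lipschitz norm. Since $\MM(G)$ is a rational subspace, its closure is a real subspace.

Write $\psi=\hat F$ with $F$ antisymmetric, and let $\eta>0$. Apply Proposition~\ref{proposition:span}, and then Proposition~\ref{proposition:nearly} to each of the finitely many pair counts that appear. We obtain a real linear combination $F''$ of Maslov $G$-quasicocycles with
$$|F(x,y)-F''(x,y)|\le\eta\,d(x,y)+C''$$
for some constant $C''$. The homogenization of $F''$ lies in the closure of $\MM(G)$. Choose $\lambda$ with $d(o,go)\le\lambda|g|$ for all $g$. Then this homogenization is within $\lambda\eta$ of $\psi$ in the Lipschitz norm. Since $\eta$ is arbitrary, the theorem follows.
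\end{proof}

\begin{remark}
The representation $\rho$ is a block sum of representations induced from finite index subgroups, on each of which it factors through a free group and $\tSL(2,\Z)$. We have no control on the defect of $q\,\rot\circ\rho$, and make no claim of density in the defect norm.
\end{remark}

\section{Zippers}\label{section:zippers}

The main theorem of this section (Theorem~\ref{theorem:zippers}) is that every minimal zipper comes from a symplectic representation. Throughout, $M$ is a closed oriented hyperbolic 3-manifold and $G=\pi_1(M)$. Pseudo-Anosov flows are understood in the topological sense, and include Anosov flows.

\subsection{Adapted quasimorphisms}

Given $\phi\in Q(G)$ and a bounded fundamental domain $D\subset\HH^3$, put $F_\phi(x,y)=\phi(g^{-1}g')$ for $x\in gD$ and $y\in g'D$. Let $X$ be a flow on $M$, and let $x^t$ denote the image of $x$ at time $t$ under the lifted flow. We say that $\phi$ is \emph{adapted} to $X$ if, for each $x$, the function $t\mapsto F_\phi(x,x^t)$ is an orientation-preserving quasi-isometry of $\R$. Write $Q_X$ for the set of such $\phi$.

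A pseudo-Anosov flow $X$ without perfect fits is quasigeodesic. Its stable and unstable leaves in $\HH^3$ consist of the flowlines with a given forward or backward endpoint, and distinct flowlines have distinct pairs of endpoints \cite{Fenley_ideal}. Straightening the flowlines gives a closed $G$-invariant subset $\tilde N_X$ of the unit tangent bundle of $\HH^3$. The geodesic flow on $\tilde N_X/G$ is orbit equivalent to $X$; see \cite{Wheels}.

We use the following theorem, which is \cite{Wheels}, Theorem~6.32 together with the description of the bijections given there. It relies in part on work of Kim and of Calegari--Zung.

\begin{theorem}[Calegari--Loukidou]\label{theorem:CL}
There are canonical bijections between the pseudo-Anosov flows without perfect fits on $M$ up to orbit equivalence, the minimal zippers for $M$, and the components of the space of uniform quasimorphisms on $G$. The component corresponding to a flow $X$ is $Q_X$, and it determines the subset $\tilde N_X$.
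\end{theorem}

\begin{lemma}[Adapted is open]\label{lemma:open}
$Q_X$ is open in the Lipschitz norm.
\end{lemma}

\begin{proof}
Let $\psi\in Q_X$, and let $C$ bound $|F_\psi(x,y)+F_\psi(y,z)-F_\psi(x,z)|$. Moving the arguments of $F_\psi$ a bounded distance changes it by a bounded amount, and $F_\psi(x,x^t)\to\infty$ as $t\to\infty$. So for each $x$ there is a $t\ge1$ with $F_\psi(y,y^t)\ge C+1$ for all $y$ near $x$.

Since $M$ is compact, there is a $T$ such that this inequality holds at every $y$ for some $t\in[1,T]$. Concatenating such segments gives a constant $C'$ with
$$F_\psi(x,x^t)\ge t/T-C'\quad\text{for all }x\text{ and all }t\ge0.$$
The word length of the element joining the fundamental domains of $x$ and $x^t$ is at most linear in $t$. So if $\|\phi-\psi\|$ is small enough, $F_\phi$ satisfies a similar bound with $t/2T$ in place of $t/T$. It also satisfies a linear upper bound, and therefore $\phi$ is adapted to $X$.
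\end{proof}

\subsection{Main Theorem}

\begin{theorem}[Symplectic zippers]\label{theorem:zippers}
Let $M$ be a closed oriented hyperbolic 3-manifold, and let $G=\pi_1(M)$.
\begin{enumerate}
\item Every component of the space of uniform quasimorphisms on $G$ contains $\rot\circ\rho$ for some $\rho:G\to\tSp(2N,\Z)$. Thus every minimal zipper for $M$ comes from such a representation.
\item A pseudo-Anosov flow on $M$ has no perfect fits if and only if there is some $\rho:G\to\tSp(2N,\Z)$ whose rotation number is positive on every closed orbit.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G$ acts properly and cocompactly on a CAT(0) cube complex, by Kahn--Markovic \cite{Kahn_Markovic} and Bergeron--Wise \cite{Bergeron_Wise}. By Theorem~\ref{theorem:CL} each component is $Q_X$ for some $X$. It is nonempty, open in the Lipschitz norm, and invariant under positive scaling. So Theorem~\ref{theorem:approximation} proves (1).

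A homogeneous quasimorphism adapted to $X$ is positive on closed orbits. This proves one direction of (2).

Conversely, suppose $X$ has a perfect fit. Fenley \cite{Fenley_qg} shows that some nontrivial element of $G$ then fixes two distinct flowlines in $\HH^3$. They are joined by a chain of lozenges, and a power $g$ of this element translates the two corners of one lozenge in opposite directions \cite{Fenley_good}. Thus $g$ and $g^{-1}$ both represent positive multiples of closed orbits, and no homogeneous quasimorphism is positive on both.
\end{proof}

\begin{example}[$L$-spaces]\label{example:L_space}
The $(-2,3,7)$ pretzel knot is fibered, with degeneracy slope $18$. For an integer $p\ge21$ the result of $p$ surgery is hyperbolic, and the suspension flow extends over it so that the core is an orbit with $p-18\ge3$ prongs. There are no perfect fits, since a perfect fit rectangle would miss the singular orbits and would give one for the suspension flow.

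These manifolds are $L$-spaces \cite{Ozsvath_Szabo}, and their groups are not left orderable \cite{Nie}. Nevertheless, by Theorem~\ref{theorem:zippers}, each has a representation into some $\tSp(2N,\Z)$ whose rotation number is uniform. In particular one cannot always take $N=1$, since $\tSL(2,\R)$ is left orderable and an irreducible 3-manifold group with a nontrivial left orderable quotient is left orderable.
\end{example}

\begin{question}
After passing to a finite cover, does every minimal zipper come from the rotation number of a single action on a circle?
\end{question}

\section{Galois conjugates}\label{section:galois}

Suppose the discrete faithful representation of $G=\pi_1(M)$ is lifted to $\SL(2,K)$, where $K$ is a number field with a real embedding $\sigma$. If the Galois conjugate $\rho^\sigma:G\to\SL(2,\R)$ has Euler class zero, it lifts to $\tSL(2,\R)$. Conjecture~4.13 of \cite{Zippers} asserts that the resulting rotation number is uniform. The main theorem of this section (Theorem~\ref{theorem:galois}) gives infinitely many counterexamples.

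The point is that a Galois conjugate inherits the symmetries of $M$, and there need not be any zipper that does.

\subsection{Symmetric zippers}

Let $\kappa\subset S^3$ be a knot, with group $\pi$ and meridian $\mu$. Let $O_n$ be the orbifold with underlying space $S^3$ and cone angle $2\pi/n$ along $\kappa$. Its fundamental group is $\Gamma_n=\pi/\langle\!\langle\mu^n\rangle\!\rangle$. Let $M_n$ be the $n$-fold cyclic branched cover, so that $G_n=\pi_1(M_n)$ is normal of index $n$ in $\Gamma_n$.

The last step of the next proof moves a flow from one branched cover of a knot to another. We borrow this idea from Boyer--Gordon--Hu \cite{Boyer_Gordon_Hu}.

\begin{proposition}[No symmetric zipper]\label{proposition:symmetric}
Suppose that $\pi_1(M_2)$ is finite, that $n\ge3$ is odd, and that $O_n$ is hyperbolic. Then no uniform $\phi\in Q(G_n)$ is invariant under conjugation by $\Gamma_n$.
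\end{proposition}

\begin{proof}
Suppose $\phi$ is uniform and invariant. By Theorem~\ref{theorem:CL} it is adapted to a pseudo-Anosov flow $X$ on $M_n$ without perfect fits. Each $\gamma\in\Gamma_n$ induces an isometry of $M_n$, which takes $X$ to another flow to which $\phi$ is adapted. Since $\phi$ determines $\tilde N:=\tilde N_X$, it follows that $\tilde N$ is $\Gamma_n$-invariant.

The orbit space $\OO$ of the geodesic flow on $\tilde N$ is a plane, and its points are oriented geodesics. The group $\Gamma_n$ acts on it, preserving the stable and unstable foliations, because these are defined by having a common endpoint.

The element $\mu$ is a rotation of $\HH^3$ of odd order $n$. The only oriented geodesics fixed by a nontrivial power of $\mu$ are the two orientations of its axis. So $\mu$ acts on $\OO$ with order $n$. By the theorem of Ker\'ekj\'art\'o \cite{Constantin_Kolev} it is conjugate to a rotation. Its fixed point is the axis, with one of its orientations.

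Let $p$ be the number of stable prongs at this point. A finite order homeomorphism that preserves a ray fixes it pointwise, so $\langle\mu\rangle$ permutes the prongs freely. Hence $p/n$ is a positive integer.

Next we identify the quotient $\tilde N/\Gamma_n$. Parameterize each geodesic so that time $0$ is the point nearest to a fixed point of $\mu$ in $\HH^3$. This identifies $\tilde N$ with $\OO\times\R$, with $\mu$ acting on the first factor only. Every finite subgroup of $\Gamma_n$ is conjugate into $\langle\mu\rangle$. Thus $\tilde N/\Gamma_n$ is a closed orbifold whose singular set is a locally flat closed orbit, and in particular it can be smoothed.

Its cyclic cover $\tilde N/G_n$ is homeomorphic to $M_n$. A smooth finite group action on a closed hyperbolic 3-manifold is conjugate to an isometric one \cite{Dinkelbach_Leeb}. So $\tilde N/\Gamma_n$ is a hyperbolic orbifold with group $\Gamma_n$, and by Mostow rigidity it is $O_n$.

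We have obtained a flow on $S^3$ with $\kappa$ as a closed orbit. Away from $\kappa$ it is locally isomorphic to $X$, together with its stable and unstable foliations. Along $\kappa$ it is the quotient of a $p$-pronged orbit by a rotation of order $n$, so it has $p/n\ge1$ prongs.

Lift this flow to the double branched cover $M_2$. The branch locus becomes an orbit with $2p/n\ge2$ prongs. Contraction and expansion along the leaves pass through branched covers along orbits, so the lifted flow is pseudo-Anosov. But a closed 3-manifold with a pseudo-Anosov flow has an essential lamination, and hence has infinite fundamental group \cite{Gabai_Oertel, Fenley_Mosher}. This is a contradiction.
\end{proof}

\subsection{The knot $5_2$}

From now on $\kappa$ is the hyperbolic two-bridge knot $5_2$, and $n=3^k$ with $k\ge2$. The double branched cover is a lens space, and $O_n$ is hyperbolic by the orbifold theorem \cite{Boileau_Leeb_Porti}. The knot group is
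$$\pi=\langle a,b\mid wa=bw\rangle,\qquad w=aba^{-1}b^{-1}ab,$$
where $a$ and $b$ are meridians.

\begin{lemma}[A real conjugate]\label{lemma:real}
The discrete faithful representation of $\Gamma_n$ can be lifted to $\SL(2,K)$, where $K$ is a number field with a real embedding.
\end{lemma}

\begin{proof}
By Riley \cite{Riley}, an irreducible representation $\pi\to\SL(2,\C)$ in which $a$ has eigenvalue $m$ is conjugate to one of the form
$$a\mapsto\begin{pmatrix}m&1\\0&m^{-1}\end{pmatrix},\qquad b\mapsto\begin{pmatrix}m&0\\-u&m^{-1}\end{pmatrix}.$$
These matrices define a representation if and only if $w_{11}+(m^{-1}-m)w_{12}=0$. Put $s=m^2+m^{-2}-1$. Multiplying out, the condition is $P(u)=0$, where
$$P(u)=u^3-(2s-1)u^2+(s^2-s+2)u-(2s-1).$$
One also computes
$$\textnormal{tr}(ab)=s+1-u,\qquad\textnormal{tr}[a,b]=2+u(u+1-s).$$

The holonomy of $O_n$ lifts to $\SL(2,\C)$ on $\pi$, and we may choose the sign of the lift so that $m=-e^{i\pi/n}$. This is a primitive $n$th root of unity, so the lift descends to $\Gamma_n$. It corresponds to some root $u_g$ of $P$, with $s=2\cos(2\pi/n)-1$.

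The polynomial $P$ is monic, with coefficients in the ring of integers $\Z[m]$. Since $n$ is a power of $3$, we have $\Z[m]/(1-m)=\mathbb F_3$. There $P$ reduces to $u^3-u^2+2u-1$, which has no root in $\mathbb F_3$. So $P$ is irreducible over $\Q(m)$.

Since $n\ge9$ we have $P(0)=3-4\cos(2\pi/n)<0$, so $P$ has a real root $u_r>0$. The corresponding representation has real character. Since $s<1$ it satisfies $\textnormal{tr}[a,b]>2$, so it is irreducible and not conjugate into $\SU(2)$. It is therefore conjugate to a representation $\rho'$ into $\SL(2,\R)$. Because the traces are algebraic, we may take the entries of $\rho'$ to be real algebraic numbers.

By irreducibility there is an automorphism $\theta$ of $\overline\Q$ that fixes $m$ and takes $u_r$ to $u_g$. Then $\theta\circ\rho'$ has the same character as the lifted holonomy, and so is conjugate to it. Let $K$ be the field generated by its entries. The restriction of $\theta^{-1}$ to $K$ is a real embedding.
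\end{proof}

\subsection{Main Theorem}

\begin{theorem}[Galois conjugates]\label{theorem:galois}
Let $n=3^k$ with $k\ge2$, and let $M_n$ be the $n$-fold cyclic branched cover of the knot $5_2$. Then $M_n$ is a hyperbolic rational homology sphere, and its discrete faithful representation has a Galois conjugate into $\SL(2,\R)$ with Euler class zero whose rotation number is not uniform.
\end{theorem}

\begin{proof}
The manifold $M_n$ covers $O_n$, so it is hyperbolic. It is a rational homology sphere because $n$ is a prime power. Let $\rho':\Gamma_n\to\SL(2,\R)$ be the Galois conjugate from Lemma~\ref{lemma:real}.

The Euler class vanishes on $G_n$ by an argument of Hu \cite{Hu}, which we repeat because we need the formula it gives. Since $H^2(\pi;\Z)=0$, we may lift $\rho'$ to $\tilde\rho:\pi\to\tSL(2,\R)$. Let $z$ be the generator of the kernel of $\tSL(2,\R)\to\SL(2,\R)$ with $\rot(z)=1$. Then $\tilde\rho(\mu^n)=z^j$ for some integer $j$.

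Let $\lk:\pi\to\Z$ be the linking number with the knot. On the subgroup $\lk^{-1}(n\Z)$ define a homomorphism
$$\hat\rho(g)=\tilde\rho(g)\,z^{-j\,\lk(g)/n}.$$
It kills every conjugate of $\mu^n$, so it descends to a lift of $\rho'$ on $G_n$. Thus the Euler class is zero. The lift is unique, since $H^1(G_n;\Z)=0$.

Its rotation number is
$$\phi(g)=\rot(\tilde\rho(g))-j\,\lk(g)/n.$$
The right hand side is a class function on $\pi$, so $\phi$ is invariant under conjugation by $\Gamma_n$. By Proposition~\ref{proposition:symmetric}, $\phi$ is not uniform.
\end{proof}

\begin{remark}
There is no conflict with Theorem~\ref{theorem:zippers}. If $M_n$ has a minimal zipper, then that zipper is moved by the deck group, and it comes from a symplectic representation of $G_n$ whose rotation number is moved by the deck group too.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agol}
I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

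\bibitem{Barge_Ghys}
J. Barge and \'E. Ghys, \emph{Cocycles d'Euler et de Maslov}, Math. Ann. \textbf{294} (1992), 235--265.

\bibitem{Bergeron_Wise}
N. Bergeron and D. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. \textbf{134} (2012), 843--859.

\bibitem{Boileau_Leeb_Porti}
M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. \textbf{162} (2005), 195--290.

\bibitem{Boyer_Gordon_Hu}
S. Boyer, C. McA. Gordon and Y. Hu, \emph{Recalibrating $\R$-order trees and $\textnormal{Homeo}_+(S^1)$-representations of link groups}, J. Topol. \textbf{17} (2024).

\bibitem{Brody_Reyes}
N. Brody and E. Reyes, \emph{Approximating hyperbolic lattices by cubulations}, preprint, 2024.

\bibitem{Brooks}
R. Brooks, \emph{Some remarks on bounded cohomology}, in Riemann surfaces and related topics, Ann. of Math. Stud. \textbf{97} (1981), 53--63.

\bibitem{Burger_Iozzi_Wienhard}
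M. Burger, A. Iozzi and A. Wienhard, \emph{Hermitian symmetric spaces and K\"ahler rigidity}, Transform. Groups \textbf{12} (2007), 5--32.

\bibitem{Calegari_scl}
D. Calegari, \emph{scl}, MSJ Memoirs \textbf{20}, Mathematical Society of Japan, 2009.

\bibitem{Zippers}
D. Calegari and I. Loukidou, \emph{Zippers}, arXiv:2411.15610.

\bibitem{Wheels}
D. Calegari and I. Loukidou, \emph{CaTherine wheels}, arXiv:2604.24619.

\bibitem{Constantin_Kolev}
A. Constantin and B. Kolev, \emph{The theorem of Ker\'ekj\'art\'o on periodic homeomorphisms of the disc and the sphere}, Enseign. Math. \textbf{40} (1994), 193--204.

\bibitem{Dinkelbach_Leeb}
J. Dinkelbach and B. Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds}, Geom. Topol. \textbf{13} (2009), 1129--1173.

\bibitem{Epstein_Fujiwara}
D. Epstein and K. Fujiwara, \emph{The second bounded cohomology of word-hyperbolic groups}, Topology \textbf{36} (1997), 1275--1289.

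\bibitem{Fenley_good}
S. Fenley, \emph{Foliations with good geometry}, J. Amer. Math. Soc. \textbf{12} (1999), 619--676.

\bibitem{Fenley_ideal}
S. Fenley, \emph{Ideal boundaries of pseudo-Anosov flows and uniform convergence groups with connections and applications to large scale geometry}, Geom. Topol. \textbf{16} (2012), 1--110.

\bibitem{Fenley_qg}
S. Fenley, \emph{Quasigeodesic pseudo-Anosov flows in hyperbolic 3-manifolds and connections with large scale geometry}, Adv. Math. \textbf{303} (2016), 192--278.

\bibitem{Fenley_Mosher}
S. Fenley and L. Mosher, \emph{Quasigeodesic flows in hyperbolic 3-manifolds}, Topology \textbf{40} (2001), 503--537.

\bibitem{Fernos_Forester_Tao}
T. Fern\'os, M. Forester and J. Tao, \emph{Effective quasimorphisms on right-angled Artin groups}, Ann. Inst. Fourier \textbf{69} (2019), 1575--1626.

\bibitem{Fried}
D. Fried, \emph{The geometry of cross sections to flows}, Topology \textbf{21} (1982), 353--371.

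\bibitem{Gabai_Oertel}
D. Gabai and U. Oertel, \emph{Essential laminations in 3-manifolds}, Ann. of Math. \textbf{130} (1989), 41--73.

\bibitem{Grigorchuk}
R. Grigorchuk, \emph{Some results on bounded cohomology}, in Combinatorial and geometric group theory, London Math. Soc. Lecture Note Ser. \textbf{204} (1995), 111--163.

\bibitem{Haglund_Wise}
F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{Hu}
Y. Hu, \emph{Left-orderability and cyclic branched coverings}, Algebr. Geom. Topol. \textbf{15} (2015), 399--413.

\bibitem{Kahn_Markovic}
J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. \textbf{175} (2012), 1127--1190.

\bibitem{Minasyan}
A. Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra \textbf{304} (2006), 1090--1100.

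\bibitem{Nie}
Z. Nie, \emph{Left-orderability for surgeries on $(-2,3,2s+1)$ pretzel knots}, Topology Appl. \textbf{261} (2019), 1--6.

\bibitem{Ozsvath_Szabo}
P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem{Riley}
R. Riley, \emph{Nonabelian representations of 2-bridge knot groups}, Quart. J. Math. Oxford \textbf{35} (1984), 191--208.

\end{thebibliography}

\end{document}
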